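\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{tm}{Theorem}[section]
\newtheorem{lem}[tm]{Lemma}
\newtheorem{prop}[tm]{Proposition}
\newtheorem{fact}[tm]{Fact}
\newtheorem{conj}[tm]{Conjecture}
\theoremstyle{definition}
\newtheorem{dfn}[tm]{Definition}
\newcommand{\RR}{\mathbb R}
\newcommand{\om}{\omega}
\newcommand{\OR}{\mathrm{OR}}
\newcommand{\OD}{\mathrm{OD}}
\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\Lp}{\mathrm{Lp}}
\newcommand{\RS}{\mathrm{RS}}
\newcommand{\Col}{\mathrm{Col}}
\newcommand{\Hull}{\mathrm{Hull}}
\newcommand{\rg}{\mathrm{rg}}
\newcommand{\rS}{\mathrm r\Sigma}
\newcommand{\rP}{\mathrm r\Pi}
\newcommand{\ins}{\trianglelefteq}
\newcommand{\pins}{\triangleleft}
\newcommand{\Pc}{\mathcal P}
\newcommand{\tp}{\mathrm{top}}

\title{The conjectures of Rudominer and Steel\\ on the reals of a mouse}
\author{Claude}
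\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Assume $\ZF+\mathsf{AD}^{L(\RR)}$, and let $M$ be a countable $\om$-small mouse. We show that for some $n$, a level of $L(\RR^M)$ embeds $\Sigma_n$-elementarily into a level of $L(\RR)$ and defines a wellorder of $\RR^M$ which is $\Delta_{n+2}$ in a real. If $M$ satisfies ``$\om_1$ exists'', then $n\geq1$. This proves the weak conjecture of Rudominer and Steel in all cases. We also find a mouse satisfying $\ZFC$ for which $n+2$ cannot be lowered to $n+1$. So their strong conjecture is false, and the bound is optimal.
\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Correctness and wellorders}

\begin{dfn}
For a premouse $M$, let $J_\gamma(\RR^M)$ be the Jensen hierarchy over $V_{\om+1}^M$. Write $J_\gamma$ for $J_\gamma(\RR)$. Formulas may use a constant for the set of reals. We say that $M$ satisfies $\RS(n,k)$ if there are $\gamma$, $\beta\leq\OR$ and $\pi$ such that:
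\begin{enumerate}
\item $\RR\cap J_\gamma(\RR^M)=\RR^M$,
\item $\pi:J_\gamma(\RR^M)\to J_\beta$ is $\Sigma_n$-elementary, and
\item some wellorder of $\RR^M$ is $\Delta_k$ over $J_\gamma(\RR^M)$ in a real parameter.
\end{enumerate}
\end{dfn}

The following conjectures are recorded in \cite[\S1.4]{SS}.

\begin{conj}[Rudominer, Steel]\label{conj}
Assume $\mathsf{AD}^{L(\RR)}$, and let $M$ be a countable $\om$-small mouse.
\begin{enumerate}
\item (Strong form) $M$ satisfies $\RS(n,n+1)$ for some $n$.
\item (Weak form) If $M\models$ ``$\om_1$ exists'', then $M$ satisfies $\RS(1,k)$ for some $k$.
\end{enumerate}
\end{conj}

We settle both forms, assuming $\ZF+\mathsf{AD}^{L(\RR)}$.

\begin{tm}\label{A}
Every countable $\om$-small mouse $M$ satisfies $\RS(n,n+2)$ for some $n<\om$. If $M$ is $\Sigma^1_1$-correct, in particular if $M\models$ ``$\om_1$ exists'', then we can take $n\geq1$.
\end{tm}

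\begin{tm}\label{B}
There is a countable $\om$-small mouse $M\models\ZFC$ which fails $\RS(n,n+1)$ for every $n$.
\end{tm}

Theorem \ref{B} depends on the requirement, made in the conjecture, that the parameter be a real. We do not decide whether $n+1$ can always be achieved when ordinal parameters are allowed.

\subsection{Earlier work}

In the projective hierarchy these questions are answered by Steel's analysis \cite{PW}. Beyond it there are partial results of Rudominer \cite{Ru} and of Rudominer and Steel (see \cite{SS}). Schlutzenberg \cite{Lad} obtained sharp correctness results for ladder mice.

The closest work is that of Schlutzenberg and Steel \cite{SS}. They realize the end of an admissible gap as a derived model. They also announce the weak conjecture for four types of mice, all attached to admissible gaps, and leave its proof to later work. Theorem \ref{A} covers all types and bounds the complexity of the wellorder.

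We use several of their ideas: descents to stable mice, Steel's condensation argument for such mice, and the level-by-level use of Woodin's Prikry forcing. Our Lemmas \ref{woodin}, \ref{operator} and \ref{derived} are versions of arguments in their \S\S3, 5. Lemma \ref{gen} uses the methods of \cite{SILE} and \cite{OD}. The main additions are the induction of \S3, and the Wadge argument of \S5.2, which replaces their Martin measure hierarchy. The gap in \S7 is modelled on the $\Sigma_2$-extendible ordinals of \cite{We}.

\subsection{Notation and terminology}

We work in $L(\RR)$. A \emph{mouse} is a countable, $\om$-small, $(\om_1+1)$-iterable premouse. For the $\om$-small premice which matter here, namely those projecting to $\om$, iterability passes from $V$ to $L(\RR)$ \cite[\S7]{Out}. Fine structure is as in \cite{SS}. We write $S_\xi$ for the transitive $S$-hierarchy over the reals, so $S_{\om\gamma}=J_\gamma$.

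Premice are over reals or over countable transitive self-wellordered sets. A premouse over $b$ is \emph{projecting} if it is sound and projects to $b$. Two premice are \emph{lined up} if one is an initial segment of the other. If $\eta$ is a strong cutpoint of $N$, we also regard $N$ as a premouse over $N|\eta$, and a $\Col(\om,\eta)$-extension $N[g]$ as a premouse over a real. In particular, a Q-structure for $K$ is a projecting premouse over $K$.

If $N$ is projecting over $b$ and $\kappa=b^{+N}<\OR^N$, the \emph{top} of $N$ is $N$ regarded as a premouse over $N|\kappa$. A \emph{base} of a premouse over a real is a real Turing equivalent to the master code of a projecting proper segment. The premouse can be reorganized over any base. We write $\Pc^S(K)$ for the P-construction of $S$ over $K$.

Until \S7 we fix $M$ and put $\sigma=\RR^M$. An object is \emph{in $\sigma$} if a real of $\sigma$ codes it.

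\subsection{Structure of paper}

After the background in \S2, we show in \S3 that at a suitably prepared level of $L(\RR)$, either Theorem \ref{A} holds or the embedding is fully elementary. Inadmissible levels are prepared in \S4, and the ends of admissible gaps in \S5. The two theorems are proved in \S6 and \S7.

\section{Inner model theoretic background}
\subsection{Gaps and mouse witnesses}

Let $\OD^{<\alpha}(x)$ be the set of reals ordinal definable from $x$ over some $J_\gamma$ with $\gamma<\alpha$. Let $\Lp_\alpha(b)$ be the stack of projecting mice over $b$ with strategies in $J_\alpha$, and $\Lp(b)$ the stack of all projecting mice over $b$.

\begin{fact}[\cite{Sc}; the last clause is essentially Martin's, see {\cite[\S4.3]{SS}}]\label{gaps}
Let $[\alpha,\beta_0]$ be a gap with $\alpha\geq1$.
\begin{enumerate}
\item[(a)] There is a parameter-free $\Sigma_1$ partial map from $\RR$ onto $J_\alpha$. If $J_\alpha$ is not admissible, then $\beta_0=\alpha$. For limit $\alpha$, $J_\alpha$ is admissible iff every $\forall^\RR\Sigma_1$ statement about a real which holds in $J_\alpha$ holds at an earlier level.
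\item[(b)] Suppose $J_\alpha$ is admissible and $\alpha<\delta^2_1$. Put $\beta=\beta_0$ if the gap is weak and $\beta=\beta_0+1$ if it is strong. Every $\Pi_1^{J_\alpha}$ set of reals has a scale each of whose norms is in $J_\beta$. Moreover $\OD^{<\beta}(x)=\OD^{<\alpha}(x)$ for all $x$.
\end{enumerate}
\end{fact}

\begin{fact}[Woodin; see \cite{MS} and {\cite[\S2.3]{SS}}]\label{wit}
There is a recursive map $\varphi\mapsto\varphi^*$ from $\Sigma_1$ formulas to $\Sigma_1$ sentences about premice, with the following properties.
\begin{enumerate}
\item[(a)] If a mouse over a real $u$ satisfies $\varphi^*$, then $L(\RR)\models\varphi(u)$.
\item[(b)] If $\alpha\geq1$ is not the successor of the end of a strong gap, then $J_\alpha\models\varphi(u)$ iff $\Lp_\alpha(u)\models\varphi^*$.
\end{enumerate}
For limit $\alpha$, the subsets of $b$ in $\Lp_\alpha(b)$ are those ordinal definable from parameters in $b\cup\{b\}$ over a level below $\alpha$.
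\end{fact}

A premouse over a real \emph{verifies} $\varphi(y)$ if, over some base $u$ with $y=\{e\}^u$, it satisfies $(\varphi(\{e\}^u))^*$.

Suppose $\alpha$ is a limit and begins the gap $[\alpha,\beta_0]$. A \emph{marker} is a real $x$ with a $\Sigma_1$ statement $\mu(x)$ first true in $J_{\beta_0+j}$, where $1\leq j<\om$. Given a marker, we put it into all bases. We then verify $\varphi$ in the form ``for some $\gamma$, $J_\gamma\models\varphi$ and $J_{\gamma+j}\models\neg\mu(x)$''. With this convention, mice verify only truths of $J_\alpha$, and $\Lp_\alpha(u)$ verifies all such truths about its reals.

When $\alpha$ is fixed, a projecting mouse over $b$ is \emph{large} if it has no strategy in $J_\alpha$. It then extends $\Lp_\alpha(b)$. Let $P(b)$ be the least large mouse over $b$. By Fact \ref{wit} it exists if $b$ contains a marker.

We use the following standard facts freely; see \cite{SILE}, \cite[\S2]{SS} and \cite{Norm}.
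\begin{itemize}
\item A projecting mouse has a unique strategy, which chooses the branch with an iterable Q-structure. Trees by this strategy are called \emph{correct}. The last model of a finite stack of correct trees is a normal iterate.
\item Small forcing and P-constructions preserve fine structure above the forcing, and they translate strategies. So they commute with $\Lp_\alpha$ and $P$.
\item Strategies pull back, so largeness passes upward along fine structural embeddings.
\end{itemize}
We also need this consequence of the zipper lemma \cite[Theorem 6.10]{Out}.
\begin{itemize}
\item[(Z)] Let $c,c'$ be cofinal non-dropping branches of $U$, and let $\zeta<\delta(U)$ lie in $\rg(i_c)\cap\rg(i_{c'})$. Then $i_c$ and $i_{c'}$ agree up to and including $i_c^{-1}(\zeta)$.
\end{itemize}

\subsection{Recognizing mice}

\begin{dfn}
Let $G$ be a class of projecting premice. It \emph{isolates} a projecting mouse $N$ if $N\in G$ and $N$ is lined up with every member of $G$ over the same set.

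Put $R\in G^{\tp}$ if $R$ is projecting and the tops of its projecting segments, where defined, are in $G$.

Put $R\in G^+$ if $R$ is projecting and the following holds for every countable putative tree $U$ on $R$ which has a Q-structure in $G$ at each limit stage. If $U$ has a last model, that model is wellfounded. If $U$ has limit length and $Q\in G$ is a Q-structure for $M(U)$, then $Q\ins M^U_c$ for some cofinal $c$. (When $M(U)$ is its own Q-structure, we count it as a member of $G$.) The class $G^+_\sigma$ is defined likewise, using only $U,Q$ in $\sigma$.
\end{dfn}

\begin{lem}\label{iso}
\begin{enumerate}
\item[(a)] If $G$ isolates the tops of all projecting segments of $N$, then $G^{\tp}$ isolates $N$. This remains true when all premice are restricted to $\sigma$.
\item[(b)] If $G$ isolates every Q-structure occurring in an iterate of $N$, then $G^+$ isolates $N$.
\end{enumerate}
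\end{lem}
\begin{proof}
(a) Suppose $R\in G^{\tp}$ is not lined up with $N$. Take the first projecting segments $R'\neq N'$ at which they differ. These have the same projecting proper segments. A projecting premouse without a top is determined by those segments, so both have tops, over the same set. The tops are lined up, and hence $R'=N'$, a contradiction.

(b) Trees on $N$ guided by $G$ are correct, so $N\in G^+$. Compare $N$ with $R\in G^+$. At each limit stage the $N$-side supplies a Q-structure in $G$, and this gives a branch on the $R$-side. The comparison terminates as usual, since $\om_1$ is measurable.
\end{proof}

Suppose that, over some base of $M$, a class $G$ isolates within $\sigma$ the tops of all projecting proper segments of $M$. Then those segments are exactly the members of $G^{\tp}\cap\sigma$ over that base. So ``some such premouse constructs $y$ before $y'$'' defines a wellorder of $\sigma$. Outside the projective case, all our wellorders arise in this way.

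\begin{lem}\label{gen}
Let $S\models\ZF^-$ be a mouse over $b$, with $\kappa=b^{+S}<\OR^S$.
\begin{enumerate}
\item[(a)] Suppose $S$ is in $\sigma$ and $b$ is a real coding projecting premice $N,R$ over the same set. Suppose $N$ is a mouse, $R\in G^+_\sigma$, and they are not lined up. Then some iterate of $N$ has either a Q-structure in $\sigma\setminus G$, or a proper segment $\Pc^S(K)$ in which $\kappa=\OR^K$ is Woodin.
\item[(b)] Let $Q$ be a mouse, let $\delta$ be its least Woodin above $\chi$, and let $Q|\delta\in b$. The iteration $U$ of $Q$ in the window $(\chi,\delta)$ which makes $S|\kappa$ generic continues until $\mathrm{lh}(U)=\kappa$ or $\delta(U)$ is the image of $\delta$. It is definable over $S|\kappa$. Its Q-structures at stages below $\kappa$ are P-constructions of segments of $S|\kappa$. If $\mathrm{lh}(U)=\kappa$, then $\kappa$ is Woodin in $\Pc^S(M(U))$.
\end{enumerate}
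In both parts the relevant segment of $S$ is an extender algebra extension of the P-construction.
\end{lem}
\begin{proof}
Let $X\subseteq\kappa$ code $S|\kappa$ level by level. An extender $E$ of a premouse is \emph{bad} if $\nu(E)$ is inaccessible there and $E$ induces an axiom false of $X$.

(a) Compare $N$ with $R$. Whenever the common part below the least disagreement has a bad extender, use the least such on both sides. As in \cite[\S5.2]{SS}, the trees are normal and the process cannot end with lined up models. The only new case to exclude is that both main branches drop, at the same stage $\eta$, to the same $C$. Then $J(C)$ lies in the common part at stage $\eta$. So $E_\eta$ is bad and $\nu(E_\eta)$ is a cardinal of $J(C)$, contradicting the drop.

Consider a limit stage $\zeta\leq\kappa$ whose common part $K$, of height $\delta$, is not its own Q-structure. Then $X\cap\delta$ is generic over $J(K)$ for a $\delta$-c.c.\ forcing, so $S||\delta\models\ZF^-$. By induction, each earlier nontrivial Q-structure is a P-construction from $S$. It has height $<\delta$, because by tameness the next extender used is indexed above it. Thus $S||\delta$ runs the process up to $\zeta$, finding branches from Q-structures by absoluteness.

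It follows that $\zeta=\delta$. Also $S||\delta$ has no cardinal above $b$, by the termination argument carried out there. So the P-construction over $K$ is available \cite{SILE}. If $\zeta<\kappa$, it reaches a Q-structure before $\delta$ is collapsed. That structure is iterable, hence correct, and it is in $\sigma$. If it is in $G$, we get branches on both sides and continue.

At $\zeta=\kappa$ no Q-structure can be reached inside $S$, again by the termination argument. So $\kappa$ is Woodin in $\Pc^S(K)$, which is therefore a proper segment of the correct Q-structure.

(b) First iterate the least measurable in the window past the ordinals of $b$, and then use least bad extenders. Limit stages are handled as in (a). Suppose the process halted with generators bounded below the image $\delta'$ of $\delta$. Then $S||\delta'\models\ZF^-$ by genericity. This model would compute the whole tree, and so would contain the image of $Q|\delta$, which has height $\delta'$. That is impossible.
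\end{proof}

\section{Climbing the Levy hierarchy}

Let $\beta\geq1$, and let $n$ be least such that $\rho_n^{J_\beta}=\RR$. Fix a finite tuple $p$ for which the $\rS_n$ Skolem function gives a partial $\rS_n(p)$ surjection $h:\RR\to J_\beta$. Let $A$ be the universal $\rS_n(p)$ set of reals, and let $t(u)$ be the $\rS_n$ theory of $(p,u)$.

A $\Sigma^1_k(A)$ formula has $k$ alternating real quantifiers, followed by a Boolean combination of recursive preimages of $A$. Over $\sigma$ we interpret it using $A\cap\sigma$.

\begin{dfn}\label{prep}
The level $\beta$ is \emph{prepared} if there are such a $p$ and a real $z\in\sigma$ satisfying the following three conditions. All premice are over sets containing $z$.
\begin{enumerate}
\item For $x\in\sigma$, every nonempty $\rS_n(p,x)$ set of reals meets $\sigma$.
\item There is a $\Sigma^1_1(z)$ relation $\mathrm{Dec}(u,D,s)$ which implies $s=t(u)$ whenever $D$ is a mouse over $u\geq_Tz$.
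\end{enumerate}
Call $D$ a \emph{decider} over $u$ if $\mathrm{Dec}(u,D,s)$ holds for some $s$. A passive premouse $S\models\ZF^-$ is \emph{closed at} a strong cutpoint $\nu$ if $\Col(\om,\nu)$ forces that every real is recursive in a base $u$ over which some proper segment is a decider. A premouse over $b$ is \emph{$0$-big} if it is closed at $b$. For $k\geq1$, it is \emph{$k$-big} if it has Woodins $\delta_1<\dots<\delta_k$ and is closed at $\delta_k$. It is \emph{$k$-small} if no proper segment is $k$-big.
\begin{enumerate}
\item[3.] Some class $G_0$ isolates every $0$-small projecting mouse. The set of $\om$-sequences from $G_0$ has a $\Sigma^1_1(A)$ definition in $z$ which is absolute between $\RR$ and $\sigma$.
\end{enumerate}
\end{dfn}

Closure at $\nu$ depends only on the universe of the collapse extension and its extender sequence above $\nu$. So it is homogeneous, and it is preserved by P-constructions below or at $\nu$. Smallness is $\Pi_1$, and it passes to iterates.

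\begin{lem}\label{param}
Suppose $J_\gamma(\sigma)$ is the range of a partial map on its reals which is $\Sigma_n$ in parameters, where $n\geq1$. If $l\geq n+2$, then every relation which is $\Sigma_l$ in parameters over $J_\gamma(\sigma)$ is $\Sigma_l$ in a real.
\end{lem}
\begin{proof}
Let $q_0$ be the least finite set of ordinals such that every element is $\Sigma_n$-definable from $q_0$ and a real. There are a $\Sigma_n$ formula $\eta$ and a real $y_0$ such that $\eta(q_0,y_0,\cdot,\cdot)$ defines a partial surjection from the reals.

Now $q_0$ is the unique $q$ such that $\eta(q,y_0,\cdot,\cdot)$ defines such a surjection and $q$ is not $\Sigma_n$-definable from a smaller set of ordinals and a real. Both conditions are $\Pi_{n+1}$. So every element is $\Sigma_{n+2}$-definable from a real.
\end{proof}

\begin{prop}\label{climb}
Suppose $\beta$ is prepared and the projecting proper segments of $M$ are cofinal in $\om_1^M$. Then $h``\sigma$ collapses to a level $J_{\bar\beta}(\sigma)$ whose reals are $\sigma$. Either the uncollapse $\pi$ is fully elementary, or $M$ satisfies $\RS(n',n'+2)$ for some $n'\geq n$.
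\end{prop}
\begin{proof}
By condition 1, $h``\sigma$ is $\rS_n$-elementary and has reals $\sigma$. By condensation it collapses to some $J_{\bar\beta}(\sigma)$, over which $A\cap\sigma$ and $h\restriction\sigma$ are $\Sigma_n$ in parameters. Replacing set quantifiers by quantifiers over $\mathrm{dom}(h)$ gives (i) below, and counting quantifiers gives (ii).
\begin{enumerate}
\item[(i)] If $\sigma$ is $\Sigma^1_k(A)$-correct, then $\pi$ is $\Sigma_{n+k}$-elementary.
\item[(ii)] For $k\geq1$, a relation which is $\Sigma^1_k(A)$ over $\sigma$ is $\Sigma_{n+k}$ in parameters over $J_{\bar\beta}(\sigma)$.
\end{enumerate}

\emph{Claim 1. If $\sigma$ has $k$-big mice over sets containing any given real of $\sigma$, then $\sigma$ is $\Sigma^1_k(A)$-correct.}

Let $S$ be such a mouse, with $k\geq1$. Its non-dropping iteration maps are fully elementary. By condition 2, $S$ and its iterates uniformly define $A$ on their $\Col(\om,\delta_k)$-extensions. Genericity iterations now show, by induction on $j<k$, that they define $\Sigma^1_j(A)$ truth on their extensions at $\delta_{k-j}$. So a true $\Sigma^1_k(A)$ statement has a witness in an extension of $S$ at $\delta_1$. The generic can be chosen in $\sigma$. Apply the Tarski--Vaught test.

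\emph{Claim 2. Put $G_{k+1}=G_k^+$. Then $G_k$ isolates all $k$-small projecting mice, and $G_k$ is $\Pi^1_k(A)$ for $k\geq1$.}

The complexity follows from the definition of $G^+$. Let $Q$ be a Q-structure for $\delta$ in an iterate of a $(k+1)$-small mouse. Then $\delta$ is Woodin in every proper segment of $Q$ above $\delta$. So $Q$ is $k$-small, and Lemma \ref{iso}(b) applies.

\medskip
Suppose first that for every $k$, cofinally many segments of $M$ below $\om_1^M$ have tops which are not $k$-small. Then $\pi$ is fully elementary, by Claim 1 and (i).

Otherwise let $k$ be least such that all tops above some base are $k$-small. If $k=0$, then $G_0^{\tp}$ gives a wellorder which is $\Sigma^1_1(A)$ over $\sigma$. By (ii) and Lemma \ref{param}, $\RS(n,n+2)$ holds.

Suppose $k\geq1$. There are cofinally many $S\pins M$ which are $(k-1)$-big over $S|\om_1^S$. So $\sigma$ is $\Sigma^1_{k-1}(A)$-correct. Hence the definition of $\om$-sequences from $G_{k-1}$ is absolute to $\sigma$; for $k=1$ this is condition 3. Therefore $G=(G_{k-1})^+_\sigma$ is $\Pi^1_k(A)$ over $\sigma$, and it contains all our tops by Claim 2.

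Let $N$ be one of these tops, and suppose $R\in G\cap\sigma$ is over the same set and not lined up with $N$. Apply Lemma \ref{gen}(a) with $S$ as above, reorganized over a base coding $N$ and $R$. Every Q-structure in an iterate of $N$ is in $G_{k-1}$. So some iterate of $N$ has a proper segment $\Pc^S(K)$ in which $\om_1^S$ is Woodin. This segment is $k$-big, a contradiction.

Thus $G^{\tp}$ gives a wellorder which is $\Sigma^1_{k+1}(A)$ over $\sigma$. Put $n'=n+k-1$. Then $\pi$ is $\Sigma_{n'}$-elementary, and the wellorder is $\Sigma_{n'+2}$ in a real by Lemma \ref{param}. Being a linear order of the reals, it is $\Delta_{n'+2}$.
\end{proof}

\section{The start of a gap}

Say that $\sigma$ is \emph{correct at} $\alpha$ if for each $x\in\sigma$, every nonempty $\Sigma_1^{J_\alpha}(x)$ set of reals meets $\sigma$. This property passes to lower levels, since we may ask for a witness of least level. It also passes to limits, and it is constant on gaps.

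Throughout this section $\alpha\geq1$ begins a gap and $\sigma$ is correct at $\alpha$. We assume that the projecting proper segments of $M$ are cofinal in $\om_1^M$, and that
\[(\dagger)\qquad M\text{ fails }\RS(n,n+2)\text{ for all }n\geq1.\]
The $\Sigma_1$ hull of $\sigma$ gives a $\Sigma_1$-elementary map $J_{\bar\alpha}(\sigma)\to J_\alpha$. If $M|\om_1^M\ins\Lp_\alpha(u)$ for a base $u$, then the order of construction is $\Sigma_1$ over $J_{\bar\alpha}(\sigma)$, contrary to $(\dagger)$. So
\begin{equation}\label{strong}
\Lp_\alpha(u)\pins M|\om_1^M\quad\text{for every base }u.
\end{equation}
In this section $n=1$ and $p=\emptyset$, so condition 1 of Definition \ref{prep} holds.

\subsection{Countable cofinality}

\begin{lem}\label{ctble}
Suppose $\alpha$ is not the successor of the end of a strong gap. Suppose $z\in\sigma$ and $\psi$ is a $\Sigma_1$ formula such that the ordinals $\zeta_k=\min\{\zeta:S_\zeta\models\psi(k,z)\}$ are cofinal in $\om\alpha$. Then $\alpha$ is prepared.
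\end{lem}
\begin{proof}
The statements ``$S_{\zeta_k}\models\varphi(u)$'' and ``$S_{\zeta_k}\models\neg\varphi(u)$'' are $\Sigma_1$, and their meaning is the same in $J_\alpha$ and $L(\RR)$. Let a decider over $u$ be a premouse which, for each $k$ and $\varphi$, satisfies the $*$-translation of one of them. This gives condition 2.

Let $G$ be the class of non-large projecting mice, and $G_0=G^{\tp}$. Suppose a projecting mouse $N$ over $b$ has a large top, and let $\kappa=b^{+N}$. In a collapse extension $(N|\kappa)[g]$, every base $u$ has $\Lp_\alpha(u)$ as an initial segment. So all the required translations hold there, and by Collection they hold in a proper segment. Thus $N|\kappa$ is $0$-big. By Lemma \ref{iso}(a), $G_0$ isolates the $0$-small mice.

Finally, a sequence $\langle N_i\rangle$ lies in $G$ iff there is $s\in\om^\om$ such that each $N_i$ has a strategy in $S_{\zeta_{s(i)}}$. The condition on $s$ is $\Pi_1$. If the sequence is in $\sigma$, then so is some such $s$, because $\sigma$ is closed under $t$ by (\ref{strong}) and Fact \ref{wit}(b).
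\end{proof}

For the rest of the section, $\alpha$ is a limit and $\sigma$ contains a marker. Suppose the $\Sigma_1$ truths about some $x\in\sigma$ first appear cofinally in $\alpha$. Then Lemma \ref{ctble} applies with $z=x\oplus t(x)$. So we assume
\begin{equation}\label{bdd}
\text{for each }x\in\sigma,\text{ the }\Sigma_1\text{ truths about }x\text{ all appear below some }\gamma<\alpha.
\end{equation}
If $\Lp_\alpha(b)$ is in $\sigma$, it then has a strategy in $J_\alpha$. So it satisfies $\ZF^-$, it is a proper segment of $P(b)$, and $P(b)$ has a large top. The same holds for every $b$ if $\alpha$ has uncountable cofinality.

\subsection{Uncountable cofinality}

\begin{lem}\label{woodin}
Cofinally many segments of $M$ below $\om_1^M$ have large tops. If $x\in\sigma$, $\varphi$ is $\Sigma_1$, and $J_\alpha\models\varphi(x,y)$ for all $y\in\sigma$, then $J_\alpha\models\forall y\in\RR\,\varphi(x,y)$.
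\end{lem}
\begin{proof}
Let $G$ be the class of non-large projecting mice. By (\ref{bdd}), $G^{\tp}$ is $\Sigma_1$ and $G^+_\sigma$ is $\Pi_1$ over $J_{\bar\alpha}(\sigma)$. The first assertion follows from $(\dagger)$.

The class $G_\sigma^+$ contains every projecting mouse. If it isolated within $\sigma$ all tops above some base, we would have $\RS(1,2)$. So we can apply Lemma \ref{gen}(a) to a top $N$ over a set containing $x$, with $S=\Lp_\alpha(S|\om_1^S)$. Either alternative gives a mouse $W$ in $\sigma$, over a set containing $x$, such that $W=\Lp_\alpha(W|\delta)$ and $\delta$ is Woodin in $W$.

Every $\Col(\om,\delta)$-extension of $W$ in $\sigma$ verifies $\varphi(x,y)$ for all its reals $y$. So $W$ forces this. Any real is generic over an iterate of $W$, and the conclusion follows.
\end{proof}

\begin{lem}\label{unctble}
Suppose $x\in\sigma$, $\varphi$ is $\Sigma_1$, and $\forall y\in\RR\,\varphi(x,y)$ first holds at $\alpha$. Then $\alpha$ is prepared.
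\end{lem}
\begin{proof}
By (\ref{bdd}) and Lemma \ref{woodin}, for every $\om$-sequence of reals $y_i$ some level below $\alpha$ satisfies all the $\varphi(x,y_i)$. So $\alpha$ has uncountable cofinality.

Let a decider over $u$ be a model of $\ZF^-$ with a Woodin $\delta$ such that, for each $\Sigma_1$ formula $\psi$, one of the following is forced by $\Col(\om,\delta)$:
\begin{itemize}
\item $\psi(u)$ is verified;
\item for every real $y$, ``some level satisfies $\varphi(x,y)\wedge\neg\psi(u)$'' is verified.
\end{itemize}
In a mouse, the second alternative implies $J_\alpha\models\neg\psi(u)$, by genericity iterations. This gives condition 2.

Let $G$ be the class of non-large projecting mice. Then $G_0=G^+$ is $\Pi_1$, because the cofinality is uncountable. By Lemma \ref{iso}(b), it suffices to show that an iterate of a $0$-small mouse over $b$ has no large Q-structure $Q$.

Suppose $Q$ is one, for $\delta$. Then $W=\Lp_\alpha(Q|\delta)\in Q$. After collapsing $b$, $W$ is a decider over each of its bases. Elementary hulls of $W$ taken in $Q$ condense to segments cofinal in $b^{+W}$. So $W|b^{+W}$ is $0$-big, a contradiction.
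\end{proof}

\subsection{Stable mice}

The next definitions, apart from the restriction to $\sigma$, do not involve $M$.

\begin{dfn}
A \emph{pair} $(N,\eta)$ consists of a premouse $N$ and a strong cutpoint $\eta$ such that $N$ is a large projecting mouse over $N|\eta$. Its \emph{degree} is the $m$ with $\rho^N_{m+1}\leq\eta<\rho^N_m$.

Let $(N',\eta')$ be a pair with $\eta'\geq\eta$, where $N'$ is a segment of the last model of a correct tree on $N$ above $\eta$. It is \emph{below} $(N,\eta)$ unless $N'$ is the whole last model, there is no drop in model, and the two degrees agree. A pair is \emph{stable} if no pair is below it. A correct tree of limit length is \emph{maximal} if its Q-structure is large.

A \emph{seed} is a pair $(D,\delta)$ of some degree $m$, with an ordinal $\chi<\delta$, such that:
\begin{itemize}
\item $D$ is iterable above $\chi$, and $\delta$ is its least Woodin above $\chi$;
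\item no proper segment of $D|\delta^{+D}$ forms a pair with an ordinal $\geq\chi$;
\item $\Hull^D_{m+1}(\chi\cup q)$ is cofinal in $\delta$, where $q$ consists of $\delta$ and the standard parameters of $D$ over $D|\delta$.
\end{itemize}
\end{dfn}

An infinite descending sequence of pairs would give a correct tree whose only cofinal branch drops infinitely often. So there is no such sequence.

A non-dropping iterate of a seed in the window $(\chi,\delta)$ is a seed. Indeed, largeness passes upward and the iteration map is continuous at $\delta$. The second clause is preserved because $D|\delta^{+D}=\Lp_\alpha(D|\delta)$ forces that all its instances are verified.

\begin{lem}\label{seed}
Suppose the hypothesis of Lemma \ref{unctble} fails. Then $J_\alpha$ is admissible, and there is a seed in $\sigma$.
\end{lem}
\begin{proof}
By Lemma \ref{woodin}, a $\forall^\RR\Sigma_1$ statement about a real of $\sigma$ which holds for all $y\in\sigma$ now holds at a level below $\alpha$.

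Every pair $(N,\eta)$ in $\sigma$ has a maximal tree in $\sigma$. For otherwise the following statement holds of every limit length putative tree $T$ in $\sigma$ on $N$ above $\eta$: there is a non-large Q-structure which either belongs to $M(T)$, or shows that an earlier branch of $T$ is incorrect. Reflecting this statement below $\alpha$ gives a strategy for $N$ in $J_\alpha$.

Choose $(N,\eta)$ in $\sigma$, over a set containing any prescribed real, with no pair of $\sigma$ below it. Let $T\in\sigma$ be maximal, with correct branch $b$ and Q-structure $Q$. Choose $S^+\pins M$ with $S^+=P(S^+|\kappa)$, where $\kappa=\om_1^{S^+}$, over a base coding $T$.

Apply Lemma \ref{gen}(b) to $Q$ at $\delta(T)$, with $S=\Lp_\alpha(S^+|\kappa)$. Since $Q$ is large, we reach a first maximal stage $U$. Then $D=P(M(U))$ is a P-construction of a segment of $S^+$, so $D$ is in $\sigma$. Put $\delta=\delta(U)$.

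Because $\delta(T)$ is a cardinal of $M^T_b$, the tree $U$ is also a correct tree on $M^T_b$, with the same Q-structures. So $D$ is a segment of an iterate of $N$. By the choice of $N$, $D$ is a whole non-dropping iterate, $\delta$ is Woodin in it, and the degree is unchanged.

The first two clauses for a seed follow, for all large enough $\chi<\delta$. So does the third, since $N$ is $\eta$-sound and the iteration map is continuous at the preimage of $\delta$.

No pair of $\sigma$ is below $(D,\delta)$, so we can repeat the construction. For each $l$ we get a mouse in $\sigma$ with $l$ Woodins which is large above the last of them. Its iterates stay large. Hence their collapse extensions define the universal $\Sigma_1^{J_\alpha}$ set $A$ by verification.

As in Claim 1 of Proposition \ref{climb}, $(\sigma,A\cap\sigma)\prec(\RR,A)$. The reflection property in Fact \ref{gaps}(a) is first order over this structure and holds in $\sigma$. So $J_\alpha$ is admissible.
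\end{proof}

\section{Through an admissible gap}

Let $[\alpha,\beta_0]$ be an admissible gap with $\alpha<\delta^2_1$, and fix a marker. Let $\beta$ be as in Fact \ref{gaps}(b), and let $n$ be least such that $\rho_n^{J_\beta}=\RR$.

By admissibility every pair has a maximal tree. The last model of a maximal tree on a stable pair is a seed. So seeds exist; fix one, $(D,\delta)$, with its $\chi$, $q$ and $m$. We make no use of $M$ until Corollary \ref{prepgap}.

\subsection{The first large mouse}

\begin{lem}\label{operator}
Let $D\in b$, $N=P(b)$ and $\kappa=b^{+N}$.
\begin{enumerate}
\item[(a)] The iteration of $D$ making $N|\kappa$ generic has length $\kappa$ and sends $\delta$ to $\kappa$. Its correct last model $D'$ is $\Pc^N(D'|\kappa)$. Also $N$ has degree $m$.
\item[(b)] $N$ is stable.
\item[(c)] $N$ has $\om$ Woodins, with supremum $\lambda\leq\rho^N_m$, and $N=P(N|\nu)$ for each of them.
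\end{enumerate}
\end{lem}
\begin{proof}
(a) No proper segment of $N|\kappa$ is large. By Lemma \ref{gen}(b), the tree $U$ first becomes maximal at $\kappa$. So $P(M(U))=\Pc^N(M(U))\ins D'$. Since $D'$ is a seed, equality holds, and $\kappa$ is the image of $\delta$. The cofinal hull of $\chi\cup q$ singularizes $\kappa$ at level $m+1$, which gives the degree.

(b) Take a stable pair $(N^*,\eta)$ with $D\in N^*|\eta$. Then $N^*=P(N^*|\eta)$, so by (a) it is a generic extension of an iterate of $D$. A pair below $(D,\delta)$ would copy to one below $(N^*,\eta)$. Thus every seed is stable.

Applying this to $D'$ shows that $N$ is stable above $\kappa$. A tree on $N$ which is not above $\kappa$ lives on a non-large proper segment, and produces no pair.

(c) By stability, a maximal tree on $N$ does not drop, and its Q-structure is its whole last model. Repeating this, we see that $N$ has $\om$ Woodins below $\rho_m^N$. Moreover, for cofinally many of them, $\nu$, there is an iteration $j:N\to N'$ based on $N|\nu$ with $N'=P(N'|j(\nu))$. By stability it suffices to show that $N$ is large above such a $\nu$.

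Apply (a) to $N'$ over $N'|j(\nu)$. This gives a tree $U\in\rg(j)$ and an iteration map $e:D\to\Pc^{N'}(M(U))$. We claim that $\rg(e)\subseteq\rg(j)$.

The parameter $e(q)$ is in $\rg(j)$, since it consists of $j(\nu)^{+N'}$ and the standard parameters above it. So $e(\gamma)\in\rg(j)$ for every $\gamma\in\Hull^D_{m+1}(\chi\cup q)$. Given $\xi<\delta$, choose such a $\gamma$ in $(\xi,\delta)$. By (Z), $e(\xi)$ is the common value of $i_c(\xi)$ over all generic cofinal branches $c$ of $U$ with $i_c(\gamma)=e(\gamma)$. As $\xi,\gamma\in b$, we get $e(\xi)\in\rg(j)$. Since $D$ is $\delta$-sound, the claim follows.

Thus $j^{-1}\circ e$ embeds $D$ into a P-construction of $N$, sending $\delta$ to $\nu^{+N}$. Largeness passes upward, so $N$ is large above $\nu$.
\end{proof}

By $\om$-smallness these mice have no extenders above $\lambda$. Take one of them and collapse a sufficiently large Woodin. We obtain a mouse $P=P(x_0)$, over a real $x_0$ coding $D$, whose standard parameters $\vec p$ contain no ordinal below $\lambda$. It can be found arithmetically in $P(D)$.

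Let $\delta_0<\delta_1<\cdots$ be the Woodins of $P$. Each $(P,\delta_l)$ is a seed, so Lemma \ref{operator}(a) applies to it. If $P'$ is a non-dropping iterate based on $P|\delta_l$ and $g$ collapses the image of $\delta_l$, then $P'[g]=P(x)$ for the real $x$ coding the collapsed part.

\subsection{The sets captured}

Enumerate $\delta_0$ as $\langle\xi_i:i\geq1\rangle$, using Skolem terms in $\vec p$. Let $B_0$ be the universal $\Sigma_1^{J_\alpha}$ set. For $i\geq1$, let $B_i$ be the set of codes for pairs $(T,i^T_b(\xi_i))$, where $T$ is a maximal tree on $P|\delta_0$ and $b$ is its correct branch. Let $\mathfrak R=(\RR,B_0,B_1,\dots)$, and let $\mathcal B$ be the class of sets definable over $\mathfrak R$ from real parameters.

\begin{lem}\label{terms}
Let $C$ be definable over $\mathfrak R$ without parameters, and let $l\geq1$. There is a $\Col(\om,\delta_l)$-name $\tau\in P$ such that $j(\tau)_g=C\cap P'[g]$, whenever $j:P\to P'$ is a correct non-dropping iteration above $\delta_0$, based on $P|\delta_l$, and $g$ is generic. The name can be found uniformly and arithmetically in $P$.
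\end{lem}
\begin{proof}
Real quantifiers are handled by genericity iteration at the next Woodin. The set $B_0$ is handled by verification. So let $C=B_i$ with $i\geq1$.

Write $\delta'_k=j(\delta_k)$. Let $K$ be the output of the fully backgrounded construction over $x_0$ in $P'|\delta'_{l+1}$, using extenders with critical points above $\delta'_l$. We use the standard self-iterability argument of \cite[\S5]{DM}; see also \cite[\S5.1]{SS}. It shows that $P$ iterates to $\Pc^{P'}(K)=P(K)$. It also shows that for each maximal $T$ which is countable in $P'[g]$, the premouse $M(T)$ iterates to $K$ by a maximal tree $U$, defined uniformly in $P'[g]$.

To recall the reasons: non-large Q-structures are identified by verification, and the construction does not move in the comparison. An earlier maximal stage would give a large Q-structure of $P'$ inside the window, contrary to stability. Universality prevents the tree of length $\delta'_{l+1}$ from having a non-large Q-structure.

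Let $e':P\to P(K)$ be the iteration map. Then $e'(\vec p)$ is the standard parameter of $P'$. So $e'(\xi_i)$ is given by a fixed $\rS_{m+1}$ term in that parameter and $K$. In particular $e'(\xi_i)=j(e(\xi_i))$, where $e$ is the corresponding map for $P$ itself.

Let $b,c$ be the correct branches of $T,U$. Both $i_c\circ i_b$ and $e'$ are the core embedding of $P(K)$, so they are equal. By (Z) and absoluteness, $i_b(\xi_i)$ is the unique $\zeta$ such that, in a further collapse extension, $i_{c'}(\zeta)=e'(\xi_i)$ for some cofinal non-dropping branch $c'$ of $U$. Whether $T$ is correct and maximal is decided by verification. So $\tau$ can be defined over $P|\delta_{l+2}$ from the ordinal $e(\xi_i)$, and $j$ moves it correctly.
\end{proof}

A true existential statement has a witness generic at the next Woodin. We therefore have:
\begin{itemize}
\item[$(*)$] Let $j:P\to P'$ be an iteration in the window $(\delta_0,\delta_1)$, let $g$ collapse $j(\delta_1)$, and let $y\in P'[g]$. The theory of $y$ in $\mathfrak R$, together with a sequence of witnesses for its existential statements, is uniformly $\Delta^1_1$ in a code for $(j,g,y)$.
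\end{itemize}

By Fact \ref{gaps}(b), taking leftmost branches, there is $f:\RR\to\RR$ such that $f(y)\notin\OD^{<\alpha}(y)$ for all $y$, and each set $\{y:f(y)(a)=a'\}$ is in $J_\beta$.

\begin{lem}\label{wadge}
$\mathcal B$ is the class of sets of reals in $J_\beta$. No single set in $J_\beta$ is Wadge above all the $B_i$.
\end{lem}
\begin{proof}
Suppose $B_i\notin J_\beta$. By Wadge's lemma and countable choice, $f$ is definable over $\mathfrak R$ from a real $w$. Arrange that $w\in P'[g]=P(y)$, with $P',g$ as in $(*)$. Lemma \ref{terms} gives $f(y)\in P(y)$. But the reals of $P(y)$ are in $\OD^{<\alpha}(y)$. So $\mathcal B\subseteq J_\beta$.

Suppose all the $B_i$ were Wadge below one set in $J_\beta$. Then $\langle B_i\rangle\in J_\beta$. By Lemma \ref{operator}(a), $P(y)$ is projectively computable from this sequence, for $y\geq_TP$. So on a cone $P(y)$ has a code in $\OD^{<\beta}(y)=\OD^{<\alpha}(y)\subseteq P(y)$, which is absurd. The remaining inclusion now follows from Wadge's lemma.
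\end{proof}

\subsection{Fine correspondence}

Let $\theta\leq\beta$ be least such that $J_\theta$ and $J_\beta$ have the same sets of reals. In this subsection assume $\theta<\beta$ or $n>1$. Then the gap is weak, $\alpha<\theta$, and $\rho_1^{J_\theta}>\RR$, so $J_\theta$ is admissible.

We do fine structure in $L(\RR)$ with a constant for $\alpha$. Let $p$ consist of $\alpha$ and the first $n$ standard parameters of $J_\beta$. Define $h$ and $t$ from $p$ as in \S3.

\begin{lem}\label{derived}
We have $n=m+1$. There is a recursive map $\varphi\mapsto\varphi^\#$ on $\rS_n$ formulas such that for all $x\geq_Tx_0$ and all reals $y\in P(x)$,
\[J_\beta\models\varphi(p,y)\iff P(x)\models\varphi^\#(r,y).\]
Here $r$ consists of $\lambda^{P(x)}$ and the standard parameters of $P(x)$ over $P(x)|\lambda^{P(x)}$.
\end{lem}
\begin{proof}
Call $Q$ \emph{true} if $Q=P(x)|\om_1^{P(x)}$, or if $Q=P'|\nu^{+P'}$ for a non-dropping iterate $P'$ of $P(x)$ whose generators lie below its Woodin $\nu$. We use the simultaneous comparison of \cite[\S5.2]{SS}, which applies by Lemma \ref{operator}. It gives a map $(Q,d)\mapsto Q^d$, definable over $J_\alpha$ from $x$, with the following property. If $Q$ is true and $d$ is a Turing degree above its $P'$, then $Q^d$ is true, it comes from an iteration of $P'$ in the next window, and $d$ is generic over that iterate.

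\emph{Step 1: a forcing relation.}
Write $\forall^*$ for the Martin measure quantifier. Let $X_Q$ be the set of ordinals coding $Q$ level by level. For infinitary Boolean combinations of atoms ``$\xi\in X$'', with $\xi<\om_1$, define:
\begin{align*}
Q\Vdash\xi\in X&\iff\forall^*d\ (\xi\in X_{Q^d}),\\
Q\Vdash\neg c&\iff Q\not\Vdash c,\\
Q\Vdash\textstyle\bigvee_\iota c_\iota&\iff\exists k\ \forall^*d_1\cdots\forall^*d_k\ \exists\iota\ (Q^{d_1\cdots d_k}\Vdash c_\iota).
\end{align*}
For true $Q$, induction and countable completeness show that $Q\Vdash c$ iff $\forall^*d\,(Q^d\Vdash c)$.

Pass to a countable elementary submodel of a large level of $L(\RR)$ containing all relevant objects. We keep the same notation in its transitive collapse. Choose degrees $d_k$ cofinal in its reals, and put $Q_{k+1}=Q_k^{d_k}$, with all $Q_k$ true. By diagonalizing, arrange the following: for every assignment $Q\mapsto Y_Q$ of measure one sets in the model, $d_k\in Y_{Q_k}$ for all large $k$.

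Let $X=\bigcup_kX_{Q_k}$. Then
\begin{equation}\label{truth}
X\models c\iff Q_k\Vdash c\text{ for all large }k.
\end{equation}
Indeed, the truth value of $Q_k\Vdash c$ is eventually constant, which handles atoms and negation. Suppose a disjunction is eventually forced. The least number of steps in its defining clause decreases almost everywhere until it is $0$. After that, the least forced $\iota$ is almost everywhere non-increasing. So it stabilizes along our sequence. The converse is immediate.

The sequence can start at any true $Q$ and keep any given forced statement forced. So the statements forced by $Q$ are consistent.

Let $N$ be the direct limit of the iterates. Its $\lambda$ is the $\om_1$ of our model. The reals of our model are the reals of a symmetric extension of $N$ by some $H\subseteq\Col(\om,{<}\lambda)$. The universe of $N$ is $J_{\gamma^*}[X]$ for some $\gamma^*$.

Statements about levels $J_\gamma[X]$, with ordinals naming their elements, translate into Boolean combinations by the usual recursion. For $\gamma<\theta$, admissibility makes the resulting forcing relation ordinal definable from $x$ below $\theta$. For $\theta\leq\gamma\leq\beta$, its $\Sigma_0$ part is $\Delta_1$ over $J_\gamma$ in $\alpha$ and $x$. The reason is that all sets whose measure is needed lie in $J_\theta$, as do measure one trees witnessing their measures. Above $\theta$ the measure operation is therefore a set, and the recursion is rudimentary in it.

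\emph{Step 2: $\gamma^*\geq\theta$.}
Suppose not. Almost every step from $Q$ preserves the forcing of all the countably many statements about the standard parameters of $N$ and ordinals of $Q$. So for large $k$, $Q_k$ forces exactly the true ones. Let $\nu$ be the largest Woodin of $Q_k$. The master code of the $\nu$-core of $N$ is then ordinal definable from $Q_k|\nu$ below $\theta$. So it belongs to $\Lp_\alpha(Q_k|\nu)=Q_k$, which is absurd.

\emph{Step 3: equality of hulls.}
Let $\gamma=\min(\beta,\gamma^*)$. Give $\mathfrak A=J_\gamma$ constants for $\alpha$ and all reals. Give $\mathfrak B=N|\om\gamma$ constants for all ordinals $\leq\lambda$.

A $\Sigma_0$ truth of $\mathfrak A$ is forced by a condition in $H$, and this forcing relation is $\Delta_1$ over $\mathfrak B$. Here $\alpha$ is recovered as the least level satisfying all statements verified in the symmetric extension of $N|\lambda$. Conversely, by (\ref{truth}), a $\Sigma_0$ truth of $\mathfrak B$ is forced by some $Q_k$, and this forcing relation is $\Delta_1$ over $\mathfrak A$. In both directions the conditions are named by constants. Applying this to least witnesses, we see that the $\Sigma_1$ hulls of any set of ordinals in $\mathfrak A$ and in $\mathfrak B$ contain the same ordinals.

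Both structures are sound, and soundness determines $\rho_1$ and $p_1$ from the hull operation. So these agree, where projecting to $\RR$ corresponds to projecting to $\lambda$.

Suppose inductively that $\rho_k>\lambda$, that $\rho_k$ and $\vec p_k$ agree, and that the $\rS_k$ hulls agree on ordinals. For $\lambda<\xi<\rho_k$, let $F(\xi)$ record the height and the collapsed parameters of $\Hull_k(\xi\cup\vec p_k)$. This is the same function for both structures, and it is $\rS_{k+1}$ over each.

In either structure, an $\rS_{k+1}$ statement about $\vec p_k$ and ordinals below $\rho_k$ says that for some $\xi$, the level given by $F(\xi)$ has a certain first order property. Our two translations apply to that level. So the $\rS_{k+1}$ hulls agree below $\rho_k$. They then agree on all ordinals, since their parts below $\rho_k$ generate them under $\rS_k$ terms. Hence $\rho_{k+1}$ and $p_{k+1}$ agree.

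The argument also translates each $\rS_{k+1}$ statement about $\mathfrak A$, its standard parameters and a real into an $\rS_{k+1}$ forcing statement over $\mathfrak B$.

\emph{Step 4: conclusion.}
If $\gamma^*\leq\beta$, then $\mathfrak B=N$ projects to $\lambda$ by level $m+1$. So $J_{\gamma^*}$ projects to $\RR$ by that level. As $\gamma^*\geq\theta$, we get $\gamma^*=\beta$ and $n\leq m+1$.

Suppose $\gamma^*>\beta$ or $n\leq m$. Let $N[g]$ be the part of the extension which collapses a large Woodin of $N$, and let $y$ code the collapsed part. The translation gives $t(y)\in N[g]$, so $t(y)\in\OD^{<\alpha}(y)$. But $f(y)\leq_Tt(y)$ on a cone, a contradiction.

So $\gamma^*=\beta$ and $n=m+1$. Let $\varphi^\#$ be the translation from Step 3. The iteration map $P(x)\to N$ is $\rS_n$-elementary and preserves the parameters, which proves the lemma.
\end{proof}

\subsection{The end of the gap}

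We return to arbitrary $\theta$ and $n$.

\begin{prop}\label{end}
There are a parameter $p$ as in \S3 and a real $z\geq_TP$, which is $\Delta^1_1$ in $P$, such that:
\begin{enumerate}
\item[(a)] for $u\geq_Tz$, every nonempty $\rS_n^{J_\beta}(p,u)$ set of reals has a member which is $\Delta^1_1$ in $P(u)$;
\item[(b)] there is a relation $\mathrm{Dec}$ as in Definition \ref{prep} for which $P(u)$ is a decider, for all $u\geq_Tz$;
\item[(c)] for $b\ni z$, the relations $N\pins\Lp_\alpha(b)$ and $N=P(b)$ are $\rP_n^{J_\beta}(p,z)$.
\end{enumerate}
\end{prop}
\begin{proof}
We first find $p$ and $z$ with two properties.
\begin{enumerate}
\item[(I)] For $j,g$ as in $(*)$ and $y,z\in P'[g]$, the theory $t(y)$ and witnesses for its existential statements about reals are uniformly $\Delta^1_1$ in a code for $(j,g,y,z)$.
\item[(II)] $z$ codes a sequence $\langle y_i\rangle$ with $h(y_i)=B_i$.
\end{enumerate}

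\emph{Case 1: $\theta=\beta$ and $n=1$.} By Lemma \ref{wadge}, for each $k$ some set in $\mathcal B$ codes the transitive closure of a sequence $\langle S_\xi:\xi\leq\zeta_k\rangle$ with $B_0,\dots,B_k\in S_{\zeta_k}$. It is first order over $\mathfrak R$ that a given formula and real parameter define such a code. So $(*)$ gives a sequence of such definitions which is $\Delta^1_1$ in $P$. Put it into $z$.

Each $\zeta_k$ is below $\om\beta$, by diagonalization. By Lemma \ref{wadge} they are cofinal. The same lemma gives $k_0$ such that $J_\beta$ is the $\Sigma_1$ hull of $\RR$ and $p=(B_0,\dots,B_{k_0})$: this hull contains any prescribed level that projects to $\RR$, once $k_0$ is large.

A $\Sigma_1$ statement about $p$ and reals is true iff it holds in some $S_{\zeta_k}$. For fixed $k$, this is first order over $\mathfrak R$. So $(*)$ gives (I). It also gives the $y_i$, since ``$S_{\zeta_k}\models h(y)=B_i$'' is first order.

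\emph{Case 2: otherwise.} Take $p$ from Lemma \ref{derived}. That lemma computes $t(y)$ from $P'[g]$. If $\exists w\,\varphi(p,y,w)$ holds, make a witness generic at the next Woodin of $P'[g]$. The assertion that some condition forces a witness to $\varphi^\#$ is $\rS_n$, so it pulls back to $P'[g]$. Choosing a generic proves (I).

For (II), let $\tau$ be the name for $B_i$ at $\delta_2$. Consider the assertion that some condition in $\Col(\om,\delta_1)$ forces, of some real $y$: ``$h(y)$ is defined, is a set of reals, and agrees with $\tau$ on the extension at $\delta_2$''. Under the translation of Lemma \ref{derived} this is $\rS_n$, because the level which witnesses that $h(y)$ is defined also decides membership in it.

The assertion holds in an iterate over which some $y$ with $h(y)=B_i$ is generic. So it holds in $P$. Choose a corresponding generic real $y_i$, uniformly in $i$. Genericity iterations at $\delta_2$ show that $h(y_i)=B_i$.

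\medskip
Part (a) follows from (I) and Lemma \ref{operator}(a), applied to $(P,\delta_1)$.

For (b), let a decider over $u$ be a premouse $N$ with the following property. The genericity iteration $U$ of $P$ in the window $(\delta_0,\delta_1)$, computed in $N$ by P-constructions, has length $\kappa=\om_1^N$, and has a cofinal branch $c$ with $i_c(\delta_1)=\kappa$ and $M^U_c=\Pc^N(M(U))$. Its output is the theory of $u$ computed from $i_c$ by (I). If $N$ is a mouse, then all these P-constructions are iterable Q-structures. So $U$ and $c$ are correct, and the output is $t(u)$.

For (c), the first relation is computed from $B_0=h(y_0)$. By collapsing $b$, it suffices to treat the second for a real $u$. We claim that $N=P(u)$ iff:
\begin{itemize}
\item $N$ is projecting, and the proper segments of $N|\om_1^N$ are segments of $\Lp_\alpha(u)$;
\item the genericity iteration $U$ of $P|\delta_0$ has a branch $c$ as in (b), with $\delta_0$ in place of $\delta_1$;
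\item for every such $c$ and all $i\geq1$, the pair $(U,i_c(\xi_i))$ is coded in $B_i$.
\end{itemize}
The forward direction is Lemma \ref{operator}(a). Conversely, the last clause says that $U$ is maximal and, by (Z), that $c$ is correct. So $N$ is iterable and large above $\om_1^N$, and the first clause gives $N=P(u)$. By (II), these conditions are $\rP_n(p,z)$.
\end{proof}

\newtheorem{cor}[tm]{Corollary}
\begin{cor}\label{prepgap}
If (\ref{strong}) holds and $\sigma$ contains a seed, then $\beta$ is prepared.
\end{cor}
\begin{proof}
By (\ref{strong}), $P(u)$ is in $\sigma$ for every base $u$. Also $\sigma$ is closed under $\Delta^1_1$ reducibility. So we can take $P$ and $z$ in $\sigma$. Parts (a) and (b) of Proposition \ref{end} give conditions 1 and 2.

Let $G$ be the class of projecting $N\ins P(b)$, and $G_0=G^{\tp}$. By part (c), this has the required definability.

Let $N$ be a projecting mouse over $b$, let $\kappa=b^{+N}$, and suppose $P(N|\kappa)\pins N$. For every projecting $W\pins N$ we have $P(W)\ins N$. Equality is impossible, because $P(W)$ is stable. So $P(W)\pins N|\kappa$, and $N|\kappa$ is $0$-big. By Lemma \ref{iso}(a), $G_0$ isolates the $0$-small mice.
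\end{proof}

\section{The weak conjecture}

\begin{proof}[Proof of Theorem \ref{A}]
Suppose first that for some $k$ and some base $x$, $M_k^\#(x)$ is not a proper segment of $M$. Take $k$ least. We use $\gamma=\beta=0$.

If $k\geq1$, then $\sigma$ is $\Sigma^1_{k+1}$-correct, and the projecting proper segments of $M$ over $x$ are segments of $M_k(x)$. By \cite{PW}, a $\Pi^1_{k+1}$ condition isolates them. So $\RS(k+1,k+2)$ holds.

If $k=0$, then $\sigma$ is the set of reals of a level of $L[x]$. If it is $\Sigma^1_1$-correct, the usual definition of $<_{L[x]}$ gives $\RS(1,2)$. If not, we may choose $x$ so that all reals of $\sigma$ are hyperarithmetic in $x$. Fix an $x$-recursive linear order with wellfounded part $\om_1^x$. Each real of $\sigma$ is computed by a jump hierarchy in $\sigma$ along an initial segment of this order, and no illfounded hierarchy is in $\sigma$. Ordering reals by least level and index gives $\RS(0,1)$.

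We may now assume that $\sigma$ is projectively correct, hence correct at $1$, and that the projecting proper segments are cofinal in $\om_1^M$. Assume $(\dagger)$. By Proposition \ref{climb}, the embedding at every prepared level is fully elementary.

\emph{Claim. Suppose $\beta$ ends a gap which is not strong, and $J_{\bar\beta}(\sigma)$ embeds fully elementarily into $J_\beta$. Then $\sigma$ is correct at $\beta+\om$.}

A $\Sigma_1$ statement about reals over $J_{\beta+1}$ is a countable disjunction of first order statements over $J_\beta$. So $\sigma$ is correct at $\beta+1$. Since $\beta$ ends a gap, $J_\beta$ is the first level to satisfy some formula about some real. By elementarity, that real can be taken in $\sigma$. So Lemma \ref{ctble} applies at $\beta+1$, with $\zeta_k=\om\beta+k$. The hypothesis of the claim therefore holds at $\beta+1$, and we continue by induction.

\medskip
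Taking $\beta=0$ shows that $\sigma$ is correct at $\om$. It is not correct at $\delta^2_1$, since there (\ref{strong}) would contradict $M|\om_1^M\ins\Lp(u)$. So there is a largest limit ordinal at which $\sigma$ is correct. Let $[\alpha,\beta_0]$ be the gap containing it. Then $\alpha$ is a limit. The failure of correctness at $\beta_0+\om$ supplies a marker in $\sigma$.

If Lemma \ref{ctble} or Lemma \ref{unctble} applies, then $\alpha$ is inadmissible, and $\beta=\alpha=\beta_0$ is prepared. Otherwise Lemma \ref{seed} and Corollary \ref{prepgap} show that the $\beta$ of Fact \ref{gaps}(b) is prepared. In each case $\beta\in\{\beta_0,\beta_0+1\}$, and $\beta$ ends a gap which is not strong. By the claim, $\sigma$ is correct at $\beta_0+\om$, a contradiction.
\end{proof}

\section{A counterexample to the strong conjecture}

\subsection{The gap}

Let $\Phi$ say that there is $\zeta$ such that every set belongs to some $J_\gamma$ with $J_\zeta\prec_2J_\gamma$. By reflection there is a least $\beta$ with $J_\beta\models\Phi$. Let $\zeta$ be the least witness in $J_\beta$. By minimality, the $\gamma>\zeta$ below $\beta$ with $J_\zeta\prec_2J_\gamma$ form a cofinal $\om$-sequence $\langle\beta_k\rangle$. This sequence is $\Sigma_1(\zeta)$.

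\begin{lem}\label{special}
$J_\beta=\Hull_1^{J_\beta}(\RR\cup\{\zeta\})$, and $\zeta$ is the only witness to $\Phi$ in $J_\beta$. Moreover, $\beta$ ends a weak gap.
\end{lem}
\begin{proof}
The hull contains every $\beta_k$, so its collapse satisfies $\Phi$. The collapse is therefore $J_\beta$, and it fixes $\zeta$ by minimality. This proves the first assertion. A larger witness would be a proper $\Sigma_1$-elementary level containing the hull, which is impossible.

The existence of a level satisfying $\Phi$ is a new $\Sigma_1$ truth in $J_{\beta+1}$, so $\beta$ ends a gap. As $J_\zeta\prec_1J_\beta$, the gap is nontrivial, hence admissible. A realization of the $\Sigma_1$ type of $\zeta$ below $\beta$ would give an earlier level satisfying $\Phi$. So the gap is weak.
\end{proof}

This gap has a parameter-free marker, and $n=1$. Apply Proposition \ref{end}. The parameters $p$ and $\zeta$ are $\Sigma_1$-definable from one another together with reals. So there is a real $z$ such that:
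\begin{enumerate}
\item[(a)] for $u\geq_Tz$, each nonempty $\Sigma_1^{J_\beta}(\zeta,u)$ set of reals has a member which is $\Delta^1_1$ in $P(u)$;
\item[(b)] the relation $N=P(b)$, for $b\ni z$, is $\Pi_1^{J_\beta}(\zeta,z)$.
\end{enumerate}
The set of such $z$ is $\Sigma_1$ in $L(\RR)$ without parameters. By the basis theorem of \cite{MaSt}, we can take $z$ ordinal definable. By Fact \ref{wit}, the ordinal definable reals are the reals of $\Lp(\emptyset)$. Fix a projecting $N_0\pins\Lp(\emptyset)$ containing $z$.

\subsection{The mouse}

A \emph{tower} is a continuous sequence starting with $N_0$ and satisfying $N_{\nu+1}=P(N_\nu)$. A tower of countable limit length is \emph{long} if its union $W$ has an extension $J_\rho(W)\models\ZFC$ whose $\om_1$ is $\OR^W$.

Until the tower becomes long, its terms are proper segments of $\Lp(\emptyset)$. Indeed, if $N_\nu$ is a projecting segment, then $P(N_\nu)$ is countable and ordinal definable, so it is also a projecting segment. At a limit stage which is not long, the union $W$ is collapsed in $L[W]$. The collapsing level $W'$ is then the next projecting segment of $\Lp(\emptyset)$, and $P(W)=P(W')$.

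Since $\Lp(\emptyset)$ is countable, there is a long tower. Let $W$ be the union of the shortest one, and let $M=J_\rho(W)$ with $\rho$ least. By the basis theorem $W$ has an ordinal definable code, so $W\pins\Lp(\emptyset)$. An extender indexed between $\OR^W$ and $\OR^M$ would give an earlier model of $\ZFC$ of the required form. Hence $M\pins\Lp(\emptyset)$, and $M$ is an $\om$-small mouse.

\begin{proof}[Proof of Theorem \ref{B}]
Let $\sigma=\RR^M=\RR^W$. By (a), the $\Sigma_1$ hull of $\sigma\cup\{\zeta\}$ gives a cofinal $\Sigma_1$-elementary map
\[\pi:J_{\bar\beta}(\sigma)\to J_\beta,\]
whose domain has reals $\sigma$. Let $\pi(\bar\zeta)=\zeta$. Each $\beta_k$ is in the range of $\pi$. So $J_{\bar\beta}(\sigma)$ is an increasing union of $\Sigma_2$-elementary extensions of $J_{\bar\zeta}(\sigma)$. Therefore
\begin{equation}\label{two}
J_{\bar\zeta}(\sigma)\prec_2J_{\bar\beta}(\sigma).
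\end{equation}

We claim that there is no $\Sigma_2$-elementary map $\pi':J_{\bar\beta}(\sigma)\to J_{\beta'}$, for any $\beta'\leq\OR$. Such a map would preserve the $\Pi_2$ statement that $\bar\zeta$ witnesses $\Phi$. It would also preserve the $\Pi_1$ statement that no level satisfies $\Phi$. So $\beta'=\beta$, and $\pi'(\bar\zeta)=\zeta$ by Lemma \ref{special}.

By (b), ``some real codes a long tower'' is a true $\Sigma_2(\zeta,z,N_0)$ statement over $J_\beta$. Elementarity of $\pi'$ would give a witness in $\sigma$. But a code for a long tower collapses $\OR^W=\om_1^M$. This proves the claim.

Now suppose $\gamma,\beta',\pi'$ witness $\RS(n,n+1)$ for $M$. If $\gamma>\bar\beta$, then $\pi'$ restricts to a fully elementary map from $J_{\bar\beta}(\sigma)$ into a level of $L(\RR)$, contrary to the claim. If $\gamma=\bar\beta$, the claim gives $n\leq1$. The wellorder is then $\Sigma_2$ in a real, so by (\ref{two}) it is definable over $J_{\bar\zeta}(\sigma)$.

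In that case, and also if $\gamma<\bar\beta$, the wellorder belongs to $J_{\bar\beta}(\sigma)$. Its image under $\pi$ is a wellorder of $\RR$ in $L(\RR)$, contradicting determinacy.
\end{proof}

\end{document}
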